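\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Norm}[1]{\big\|\,#1\,\big\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\def\eps{\varepsilon}
\def\one{\mathbf 1}
\def\dist{\operatorname{dist}}

\begin{document}

\title{Stable Phase Retrieval without Higher Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christ, Pineau, and Taylor obtained stable phase retrieval in $L^2$ for spans of orthonormal systems with orthogonal products, assuming that the span embeds in $L^q$ for some $q>4$. We show that this assumption cannot simply be deleted, and we replace it, under a mild condition on the individual functions, by one that is necessary and sufficient. For Fourier series on Sidon ($B_2$) sets no higher moments are needed, and we determine the stability constant of every subspace up to an absolute factor.
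\end{abstract}

\maketitle

Consider a closed subspace $V$ of a real or complex space $L^2(\mu)$. The modulus of a function is unchanged when the function is multiplied by a unimodular scalar. One says that $V$ satisfies stable phase retrieval if this is, in a quantitative sense, the only information lost:
\begin{equation}\label{SPR}
\min_{|z|=1}\norm{f-zg}_2\le C\Norm{|f|-|g|}_2\qquad\forall\,f,g\in V.
\end{equation}
The first infinite-dimensional examples are due to Calderbank, Daubechies, Freeman, and Freeman \cite{CDFF}. Christ, Pineau, and Taylor \cite{CPT} then found a general criterion. If $V$ is spanned by an orthonormal system whose pairwise products are orthogonal and of comparable size, then the $L^4$ analogue of \eqref{SPR} holds. To reach \eqref{SPR} itself, they assume in addition that $V$ embeds in $L^q$ for some $q>4$.

This note concerns that additional assumption. Without it, stability can fail in every $L^p$ with $p<4$, even for a uniformly bounded system (Example~\ref{ex:gauss}). But under a mild condition on the individual basis functions, there is just one way to fail: $V$ must contain two orthogonal functions of nearly constant modulus (Theorem~\ref{thm:main}). If the system has a continuous symmetry, it suffices to inspect the basis functions (Theorem~\ref{thm:flow}). For Fourier series on Sidon sets we obtain a complete answer (Theorem~\ref{thm:sidon}). It raises the density exponent of the $L^2$ examples of Rudin type in \cite{CPT} from $\frac13$ to $\frac12$, and it proves a Lipschitz estimate left open there.

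Freeman, Oikhberg, Pineau, and Taylor \cite{FOPT} developed a general theory of stable phase retrieval in function spaces. They reduced the problem to well-separated pairs, and showed that for general subspaces, stability in $L^p$ need not pass to smaller exponents. Abdalla, de Dios Pont, Ramos, and Taylor \cite{ADRT} eliminated higher moments when the basis functions are independent, centered, and real. In that case \eqref{SPR} holds exactly when the $L^1$ norms of the normalized basis functions, with at most one exception, are bounded away from $0$ and $1$. We assume no independence. For real trigonometric series on Sidon sets, stability can be deduced from Nazarov's uniform version of Zygmund's uniqueness theorem \cite{Naz}, because over the reals the only obstruction is a pair of almost disjoint functions \cite{FOPT}. That reasoning does not apply to complex scalars, although our proof shares with Nazarov's the use of small translations.

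\begin{definition}
A subspace $W\subset L^p(\mu)$ satisfies $L^p$-SPR if \eqref{SPR} holds on $W$ with $L^p$ norms on both sides. For $W\subset L^2(\mu)$ of dimension at least two, $C(W)\in[1,\infty]$ denotes the best constant in \eqref{SPR}. If $\mu$ is a probability measure and $\norm f_2=1$, put
\[
\phi(f)=\Norm{|f|-1}_2=(2-2\norm f_1)^{1/2}.
\]
Let $\Phi(W)$ be the infimum of $(\phi(f)^2+\phi(g)^2)^{1/2}$ over all orthonormal pairs $f,g\in W$.
\end{definition}

\medskip
Unless otherwise indicated, $\mu$ is a probability measure. Let $\{r_j:j\in\mathbb N\}\subset L^4(\mu)$ be orthonormal, with closed span $V\subset L^2(\mu)$. Write $s_j=|r_j|^2-\one$ and $\kappa_j=\norm{r_j}_4^4$. The hypotheses of \cite{CPT} are these:
\begin{align}
&\text{the functions $\one$, $s_i$, $r_j\overline{r_k}$ $(j\ne k)$ are pairwise orthogonal,}\tag{H1}\label{H1}\\
&\textstyle\sup_j\kappa_j<\infty,\tag{H2}\label{H2}\\
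&\textstyle\inf_j\kappa_j>1.\tag{H3}\label{H3}
\end{align}
For real scalars, $j\ne k$ is replaced by $j<k$ in \eqref{H1}. A lower bound for $\norm{r_j\overline{r_k}}_2$ is also assumed in \cite{CPT}, but it is automatic, since \eqref{H1} gives $\norm{r_j\overline{r_k}}_2^2=\int(1+s_j)(1+s_k)\,d\mu=1$ for $j\ne k$. The main result of \cite{CPT} is that \eqref{H1}--\eqref{H3} imply $L^4$-SPR, and that they imply $L^2$-SPR if moreover
\begin{equation}\label{Lq}
\norm f_q\le C\norm f_2\quad\forall\,f\in V,\qquad\text{for some }q>4.
\end{equation}

Our arguments rest on an exact formula for fourth moments. Assume \eqref{H1} and \eqref{H2}. Set $\kappa_*=2$ for complex scalars and $\kappa_*=3$ for real scalars; this is the fourth moment of a standard Gaussian. Let $K=\max(\kappa_*,\sup_j\kappa_j)$. For finite sums $f=\sum a_jr_j$ and $g=\sum b_jr_j$, the expansion
\[
|f|^2=\norm f_2^2\,\one+\sum_j|a_j|^2s_j+\sum_{i\ne j}a_i\overline{a_j}\,r_i\overline{r_j}
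\]
and the relation $\norm{s_j}_2^2=\kappa_j-1$ give
\begin{align}
\norm{fg}_2^2
&=\norm f_2^2\norm g_2^2+\sum_j(\kappa_j-1)|a_jb_j|^2+(\kappa_*-1)\sum_{i\ne j}a_i\overline{a_j}\,\overline{b_i}b_j\notag\\
&=\norm f_2^2\norm g_2^2+(\kappa_*-1)|\ip fg|^2+\sum_j(\kappa_j-\kappa_*)|a_jb_j|^2.\label{moment}
\end{align}
In particular
\begin{equation}\label{L4}
\norm f_4^4\le K\norm f_2^4,
\end{equation}
so both \eqref{moment} and \eqref{L4} extend to $V$. Polarizing in $g$, we find that for $\norm f_2=1$ and $h=\sum c_jr_j$,
\begin{equation}\label{polar}
\int(|f|^2-1)\,g\overline h\,d\mu=(\kappa_*-1)\ip gf\ip fh+\sum_j(\kappa_j-\kappa_*)|a_j|^2b_j\overline{c_j}.
\end{equation}
Two consequences, again for $\norm f_2=1$, are
\begin{equation}\label{special}
\int(|f|^2-1)|r_j|^2\,d\mu=(\kappa_j-1)|a_j|^2,
\qquad
\Norm{|f|^2-1}_2^2\ge1-\sum_j|a_j|^4.
\end{equation}

Let $J=\{j:\kappa_j>\kappa_*\}$. We will assume that
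\begin{equation}\tag{U}\label{U}
\{|r_j|^4:j\in J\}\text{ is uniformly integrable.}
\end{equation}
This implies \eqref{H2}. Unlike \eqref{Lq}, it involves only the distributions of the individual $r_j$. It holds if the $r_j$ are bounded in some $L^q$ with $q>4$, if the $|r_j|$ are identically distributed, or if $\kappa_j\le\kappa_*$ for all $j$.

\begin{theorem}\label{thm:main}
Let $\{r_j\}$ be a real or complex orthonormal system satisfying \eqref{H1} and \eqref{U}. The following are equivalent.
\begin{enumerate}
\item[(i)] $V$ satisfies $L^p$-SPR for some $p\in[1,4)$.
\item[(ii)] There is $C<\infty$ such that $\min_{|z|=1}\norm{f-zg}_4\le C\Norm{|f|-|g|}_1$ for all $f,g\in V$. In particular, $V$ satisfies $L^p$-SPR for every $p\in[1,4]$.
\item[(iii)] $\Phi(V)>0$. That is, there is $B<1$ such that $\min(\norm f_1,\norm g_1)\le B$ for every orthonormal pair $f,g\in V$.
\end{enumerate}
If $|r_j|\le M$ for all $j\in J$, with $M=0$ when $J$ is empty, then every subspace $W\subset V$ of dimension at least two satisfies
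\begin{equation}\label{twosided}
\frac1{\Phi(W)}\le C(W)\le\frac{(6+16K^2M^2)^{1/2}}{\Phi(W)}.
\end{equation}
\end{theorem}

This contains the $L^2$ theorem of \cite{CPT}. Indeed, \eqref{Lq} implies \eqref{U}. Under \eqref{H3}, formula \eqref{moment} bounds $\norm{|f|^2-1}_2$ from below on the unit sphere of $V$. By \eqref{Lq} and H\"older's inequality, $\norm{|f|^2-1}_1$ is then bounded below as well. Since this quantity is at most $2\phi(f)$, condition (iii) holds.

In the presence of symmetry, (iii) can be tested on the basis.

\begin{theorem}\label{thm:flow}
Let $\{r_j\}$ be a complex orthonormal system satisfying \eqref{H1} and \eqref{U}. Suppose that there are distinct real numbers $\lambda_j$ such that for every $t\in\mathbb R$, the sequence $(e^{i\lambda_jt}r_j)_j$ has the same joint distribution as $(r_j)_j$. Then {\rm(i)--(iii)} hold if and only if there is $B<1$ such that $\norm{r_j}_1\le B$ for all but at most one $j$.
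\end{theorem}

If the whole family $\{|r_j|^4\}$ is uniformly integrable, then \eqref{H3} implies $\sup_j\norm{r_j}_1<1$, since $|r_{j_n}|\to1$ in measure would force $\kappa_{j_n}\to1$. So for such systems with the symmetry of Theorem~\ref{thm:flow}, hypothesis \eqref{Lq} can be deleted outright. Without symmetry it cannot.

\begin{example}\label{ex:gauss}
Let $X=\prod_\ell\mathbb F_\ell^2$, where $\ell$ ranges over the odd primes, with Haar measure and coordinates $(x_\ell,y_\ell)$. The uniformly bounded system
\[
r_{\ell,t}=2^{1/2}\cos(2\pi tx_\ell/\ell)\,e^{2\pi it^2y_\ell/\ell},\qquad 1\le t\le(\ell-1)/2,
\]
satisfies \eqref{H1}--\eqref{H3}. Its closed span fails $L^p$-SPR for every $p\in[1,4)$.
\end{example}

\begin{proof}
For $t\in\mathbb F_\ell\setminus\{0\}$ let $\chi_{\ell,t}=e^{2\pi i(tx_\ell+t^2y_\ell)/\ell}$. The quotient of two distinct characters in this family determines both of them. For equal primes, this is because $t-t'\ne0$ and $t^2-t'^2$ determine $t,t'$. For different primes, it is because no $\chi_{\ell,t}$ is trivial or is the conjugate of some $\chi_{\ell,t'}$. Since $r_{\ell,t}=2^{-1/2}(\chi_{\ell,t}+\chi_{\ell,-t})$, the functions in \eqref{H1} have disjoint spectra, and all the fourth moments equal $\frac32$.

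The functions $f_\ell=(\ell-1)^{-1/2}\sum_{t\ne0}\chi_{\ell,t}$ are orthonormal and belong to $V$. When $y_\ell\ne0$, the Gauss sum $1+\sum_{t\ne0}\chi_{\ell,t}$ has modulus $\ell^{1/2}$. Hence $\norm{f_\ell}_1\to1$, and (iii) fails.
\end{proof}

Quadratic phases over finite fields, in the form of mutually unbiased bases, were used by Gross, Krahmer, and Kueng \cite[\S7]{GKK} to exhibit a related limitation of $2$-designs in finite-dimensional phase retrieval.

\medskip
Two lemmas enter the proof of Theorem~\ref{thm:main}. The first is a form of the known reduction to orthogonal pairs (see \cite{AAFG}, \cite[Theorem~3.9]{FOPT}, and \cite{ADRT}), combined with H\"older's inequality as in \cite{CPT,FOPT}. We include a proof in order to have the precise statement that we need.

\begin{lemma}\label{lem:reduction}
Let $\mu$ be any measure and let $W\subset L^2(\mu)$ be a subspace of dimension at least two. Let $\eps(W)$ be the infimum of $\Norm{|f|-|g|}_2$ over orthonormal pairs in $W$. Then $C(W)=2^{1/2}/\eps(W)$. If $\mu$ is a probability measure and \eqref{L4} holds on $W$, then each of the properties {\rm(i), (ii)} for $W$ is equivalent to $\eps(W)>0$.
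\end{lemma}

The second says that if $|f|^2$ and $|g|^2$ are not positively correlated, then $|f|$ and $|g|$ can be close to each other only by being close to a constant.

\begin{lemma}\label{lem:flat}
If $\norm f_2=\norm g_2=1$ and $\norm{fg}_2^2\le1+\beta$, then
\[
\phi(f)^2+\phi(g)^2\le3\Norm{|f|-|g|}_2^2+2\beta.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f=\sum a_jr_j$ and $g=\sum b_jr_j$ be orthonormal. Put $h=|f|-|g|$ and $Q=|f|^2-|g|^2$. By \eqref{polar} and \eqref{special},
\begin{align*}
\int Qf\overline{r_j}\,d\mu&=(\kappa_*-1)a_j+(\kappa_j-\kappa_*)(|a_j|^2-|b_j|^2)a_j,\\
\int Q|r_j|^2\,d\mu&=(\kappa_j-1)(|a_j|^2-|b_j|^2).
\end{align*}
For $j\in J$ define $w=f-\frac{\kappa_j-\kappa_*}{\kappa_j-1}a_jr_j$. The fraction lies in $(0,1)$, so $\norm w_2\le1$. Moreover $\int Qw\overline{r_j}\,d\mu=(\kappa_*-1)a_j$. Therefore, by \eqref{L4},
\[
|a_j|\le\norm{hr_j}_2\Norm{|f|+|g|}_4\norm w_4\le2K^{1/2}\norm{hr_j}_2\qquad(j\in J).
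\]
By \eqref{moment}, $\norm{fg}_2^2\le1+K\sup_{j\in J}|a_j|^2$, where an empty supremum is $0$. The triangle inequality and Lemma~\ref{lem:flat} now give
\begin{equation}\label{sandwich}
\tfrac12\norm h_2^2\le\phi(f)^2+\phi(g)^2\le3\norm h_2^2+8K^2\sup_{j\in J}\norm{hr_j}_2^2.
\end{equation}
Together with Lemma~\ref{lem:reduction}, this proves \eqref{twosided}.

For any $h\in L^4$ and $R>0$,
\[
\norm{hr_j}_2^2\le R^2\norm h_2^2+\norm h_4^2\Big(\int_{|r_j|>R}|r_j|^4\,d\mu\Big)^{1/2}.
\]
So \eqref{U} implies that
\begin{equation}\label{UI}
\sup_{j\in J}\norm{h_nr_j}_2\to0\quad\text{whenever }\norm{h_n}_2\to0\text{ and }\sup_n\norm{h_n}_4<\infty.
\end{equation}
By \eqref{L4}, \eqref{sandwich}, and \eqref{UI}, $\eps(V)=0$ if and only if $\Phi(V)=0$. Lemma~\ref{lem:reduction} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Write $\eps=\eps(W)$. Testing \eqref{SPR} on orthonormal pairs gives $C(W)\ge2^{1/2}/\eps$. For the reverse inequality let $f,g\in W$. After multiplying $g$ by a unimodular scalar we have $\ip fg\ge0$, and then $N=\norm{f-g}_2$ is the minimum in \eqref{SPR}. We may assume $N>0$.

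Put $u=(f+g)/2$ and $v=(f-g)/2$. Then $\ip uv$ is real, and $t=\norm v_2/\norm u_2$ lies in $(0,1]$. Consequently $f'=tu+v$ and $g'=tu-v$ are orthogonal, and $\norm{f'}_2^2+\norm{g'}_2^2=N^2$. The function $s\mapsto|u+sv|+|u-sv|$ is even and convex, hence nondecreasing for $s\ge0$. Thus $h=|f'|-|g'|$ satisfies
\begin{equation}\label{pointwise}
|h|=\frac{4|\operatorname{Re}u\overline v|}{|u+v/t|+|u-v/t|}\le\frac{4|\operatorname{Re}u\overline v|}{|u+v|+|u-v|}=\big||f|-|g|\big|,
\end{equation}
with the convention $0/0=0$. Write $f'=aF$ and $g'=bG$ with $a,b\ge0$ and $F,G\in W$ orthonormal. Since $\eps^2\le2$,
\[
\norm h_2^2=(a-b)^2+ab\Norm{|F|-|G|}_2^2\ge\tfrac12\eps^2(a^2+b^2)=\tfrac12\eps^2N^2.
\]
With \eqref{pointwise} this gives $C(W)\le2^{1/2}/\eps$.

Now let $\mu$ be a probability measure and assume \eqref{L4}. Then $\norm h_4^4\le\norm{f'}_4^4+\norm{g'}_4^4\le KN^4$. H\"older's inequality $\norm h_2^3\le\norm h_1\norm h_4^2$ gives $\norm h_1\ge(8K)^{-1/2}\eps^3N$. Since $\norm{f-g}_4\le K^{1/4}N$, it follows from \eqref{pointwise} that $\eps>0$ implies (ii), and hence (i).

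If $\eps=0$, choose orthonormal pairs with $|f_n|-|g_n|\to0$ in $L^2$. These differences are bounded in $L^4$, so they tend to $0$ in $L^p$ for each $p<4$. But $\norm{f_n-zg_n}_2=2^{1/2}$, and by H\"older's inequality the $L^p$ norms with $1\le p\le4$ are all equivalent on $W$. So (i) fails.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
Let $x,y\ge0$. If $x$ and $y$ lie on the same side of $1$, then $|xy-1|\ge\max(|x-1|,|y-1|)$. Hence $(x-1)(y-1)\le(xy-1)^2$ in all cases, and
\[
(x-1)^2+(y-1)^2=(x-y)^2+2(x-1)(y-1)\le(x-y)^2+2(xy-1)^2.
\]
Substitute $x=|f|$ and $y=|g|$, integrate, and use
\[
\int(|fg|-1)^2\,d\mu\le2+\beta-2\int|fg|\,d\mu=\beta+\Norm{|f|-|g|}_2^2.\qedhere
\]
\end{proof}

\medskip
The idea behind Theorem~\ref{thm:flow} is the following. If $|f|$ is nearly constant and $f$ has no dominant coefficient, then by \eqref{special}, a definite part of $\int|f|^4$ is carried by a tall, narrow peak. By \eqref{moment}, every function in $V$ orthogonal to $f$ is negligible on that peak. The next lemma shows that two functions of this kind cannot meet at an intermediate angle. A continuous symmetry produces just such an angle.

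\begin{lemma}\label{lem:angle}
Let $f,g\in L^4$ satisfy $\norm f_2=\norm g_2=1$ and $\phi(f),\phi(g)\le\eta$. Let $0<\rho<1$, $u=g-\rho f$, and $v=f-\rho g$. Suppose that $\norm u_4^2,\norm v_4^2\le L$, and that
\[
\norm{fu}_2^2\le\norm u_2^2+\beta,\qquad\norm{gv}_2^2\le\norm v_2^2+\beta.
\]
Then
\[
\Norm{|f|^2-1}_2^2\le\Big(1+\frac4\rho\Big)^2\eta^2+\frac{32(\beta+2L\eta)}{3\rho^2(1-\rho)^2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Necessity follows by applying (iii) to the pairs $r_i,r_j$. For sufficiency, we claim that for unit vectors $f_n\in V$,
\begin{equation}\label{claim}
\phi(f_n)\to0\quad\Longrightarrow\quad\max_j|\ip{f_n}{r_j}|\to1.
\end{equation}
If not, pass to a subsequence along which $\max_j|\ip{f_n}{r_j}|^2\le\theta<1$, and fix $\rho\in(\theta^{1/2},1)$. Suppress the index $n$ and write $f=\sum a_jr_j$.

The function $\gamma(t)=\sum|a_j|^2e^{i\lambda_jt}$ is continuous, and $\gamma(0)=1$. Since the $\lambda_j$ are distinct, the mean value of $|\gamma|^2$ over $\mathbb R$ is $\sum|a_j|^4\le\theta<\rho^2$. Hence $|\gamma(t)|=\rho$ for some $t$. For a suitable unimodular $\zeta$, the function $g=\zeta\sum a_je^{i\lambda_jt}r_j$ then satisfies $\ip gf=\rho$. The symmetry hypothesis gives $\phi(g)=\phi(f)$.

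In the notation of Lemma~\ref{lem:angle}, we have $u\perp f$, $v\perp g$, and $\norm u_2,\norm v_2\le1$. The coefficients of $f$ and $g$ have the same moduli. So by \eqref{moment} and \eqref{L4}, the lemma applies with $\eta=\phi(f)$, $L=K^{1/2}$, and $\beta=K\sup_{j\in J}|a_j|^2$. For $j\in J$, \eqref{special} gives
\[
|a_j|^2\le\int(|f|^2-1)|r_j|^2\,d\mu\le2K^{1/2}\norm{(|f|-1)r_j}_2.
\]
Thus $\beta\to0$ as $n\to\infty$, by \eqref{UI}. The lemma yields $\norm{|f_n|^2-1}_2\to0$. This contradicts the bound $\norm{|f_n|^2-1}_2^2\ge1-\theta$ from \eqref{special}, and proves \eqref{claim}.

Suppose now that (iii) fails, and take orthonormal pairs with $\phi(f_n),\phi(g_n)\to0$. By \eqref{claim} there are indices with $|\ip{f_n}{r_{i_n}}|\to1$ and $|\ip{g_n}{r_{j_n}}|\to1$. Then $\norm{r_{i_n}}_1\to1$ and $\norm{r_{j_n}}_1\to1$. By Bessel's inequality $i_n\ne j_n$ for large $n$. So the condition on the $r_j$ fails.
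\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:angle}]
Since $(1-|f|^2)_+\le2\big|1-|f|\big|$, Cauchy--Schwarz gives
\[
\int(|f|^2-1)_+|u|^2\,d\mu\le\beta+\int(1-|f|^2)_+|u|^2\,d\mu\le\beta+2L\eta.
\]
The same bound holds for $g$ and $v$. Let $m=\max(|f|,|g|)$ and $E=\{m\ge4/\rho\}$. We claim that on $E$,
\[
(|f|^2-1)_+|u|^2+(|g|^2-1)_+|v|^2\ge\tfrac3{16}\rho^2(1-\rho)^2m^4.
\]
By symmetry, consider a point where $m=|f|$. If $|g|\le\rho m/2$, then $|u|\ge\rho m/2$ and $|f|^2-1\ge\frac34m^2$, so the first term suffices. If $|g|>\rho m/2\ge2$, then $|g|^2-1\ge\frac3{16}\rho^2m^2$ and $|v|\ge(1-\rho)m$, so the second term suffices. Consequently
\[
\int_E(|f|^2-1)^2\,d\mu\le\int_Em^4\,d\mu\le\frac{32(\beta+2L\eta)}{3\rho^2(1-\rho)^2}.
\]
Outside $E$ one has $(|f|^2-1)^2\le(1+4/\rho)^2(|f|-1)^2$. Integrating and adding gives the result.
\end{proof}

\medskip
For Fourier series these arguments yield absolute constants. Let $G$ be a compact connected abelian group, such as $\mathbb T^d$, with its Haar probability measure. Call a finite or countable set of characters $\Lambda=\{\chi_j\}$ a \emph{Sidon set} if the quotients $\chi_i\overline{\chi_j}$, $i\ne j$, are all distinct. This is the additive, or $B_2$, meaning of the term. Let $L^2_\Lambda$ be the closed complex span of $\Lambda$.

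\begin{theorem}\label{thm:sidon}
Let $\Lambda$ be a Sidon set of characters of a compact connected abelian group.
\begin{enumerate}
\item[(a)] If $f\in L^2_\Lambda$ and $\norm f_2=1$, then
\[
d(f):=\big(1-\max_j|\ip f{\chi_j}|^2\big)^{1/2}\le500\,\phi(f).
\]
\item[(b)] There is an absolute constant $C_0$ such that
\[
\Norm{|f|^2-|g|^2}_2\le C_0\Norm{|f|^2-|g|^2}_1\qquad\forall\,f,g\in L^2_\Lambda.
\]
\item[(c)] Let $W\subset L^2_\Lambda$ be a closed subspace of dimension at least two, and let
\[
D=\inf_{i\ne j}\max\big(\dist(\chi_i,W),\dist(\chi_j,W)\big).
\]
Then
\[
\frac1{3D}\le C(W)\le\frac{1225}D.
\]
In particular, $W$ has properties {\rm(i)} and {\rm(ii)} if and only if $D>0$.
\end{enumerate}
\end{theorem}

Distinct characters have the same modulus, and (c) says that they are the only source of instability. Inequality (b) is what H\"older's inequality would provide if \eqref{Lq} were available. For dense Sidon sets it is not, as the next example shows.

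\begin{example}\label{ex:rudin}
Let $n_1<n_2<\cdots$ be any Sidon set of positive integers. Each of the systems
\begin{equation}\label{systems}
2^{1/2}\sin(2\pi jy)\,e^{2\pi in_jx},\qquad 2^{-1/2}\big(e^{2\pi in_{2j-1}x}+e^{2\pi in_{2j}x}\big)\qquad(j\in\mathbb N),
\end{equation}
on $\mathbb T^2$ and on $\mathbb T$ respectively, spans a space $V$ with $C(V)\le1800$ that satisfies $L^p$-SPR for all $p\in[1,4]$.
\end{example}

Indeed, $\{(n_j,\pm j)\}$ is a Sidon set in $\mathbb Z^2$. A difference with nonzero first coordinate determines the two indices $j\ne k$, and then the two signs, because the four numbers $\pm j\pm k$ are distinct. The remaining differences are $(0,\pm2j)$. So Theorem~\ref{thm:sidon}(c) applies to both systems, with $D=2^{-1/2}$.

Let $\alpha(N)=\#\{j:n_j\le N\}$. There are Sidon sets with $\limsup N^{-1/2}\alpha(N)>0$; see \cite[\S4.7]{Rudin}. The first system in \eqref{systems} is that of \cite[Example~5]{CPT}, where $L^2$-SPR was obtained for certain sequences with $\limsup N^{-1/3}\alpha(N)>0$. For this system, $\frac12$ is the largest exponent compatible with \eqref{H1}. For we have
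\[
r_{j+1}\overline{r_j}=\big(\cos2\pi y-\cos2\pi(2j+1)y\big)e^{2\pi i(n_{j+1}-n_j)x},
\]
so \eqref{H1} forces the gaps $n_{j+1}-n_j$ to be distinct, and hence $n_j\ge j(j-1)/2$.

The second system satisfies \eqref{H1}--\eqref{H3}, but violates \eqref{Lq} for every $q>4$ when $\limsup N^{-1/2}\alpha(N)>0$. The sum of its first $m=\lfloor\alpha(N)/2\rfloor$ members has modulus at least $m$ for $|x|\le1/(8N)$. The ratio of its $L^q$ and $L^2$ norms is therefore at least $m^{1/2}(4N)^{-1/q}$, which is unbounded.

\begin{proof}[Proof of Theorem~\ref{thm:sidon}]
The system $\{\chi_j\}$ satisfies \eqref{H1}, with $s_j=0$, $\kappa_j=1$, $K=2$, and $J=\emptyset$. The preceding proofs apply equally to finite systems. By \eqref{moment},
\begin{equation}\label{negative}
\norm{fg}_2\le\norm f_2\norm g_2\quad\text{whenever }f,g\in L^2_\Lambda\text{ and }f\perp g.
\end{equation}

(a) Write $f=\sum a_j\chi_j$, and let $a_k$ be a coefficient of largest modulus. Suppose first that $|a_k|\ge\frac12$. The function $h=f-a_k\chi_k$ has norm $d(f)$, and by \eqref{polar} and \eqref{L4},
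\[
|a_k|\,d(f)^2=\Big|\int_G(|f|^2-1)\chi_k\overline h\Big|\le\phi(f)\Norm{|f|+1}_4\norm h_4\le3\phi(f)\,d(f).
\]
Thus $d(f)\le6\phi(f)$.

Suppose next that $|a_k|<\frac12$. The continuous function $\gamma=\sum|a_j|^2\chi_j$ satisfies $\gamma(0)=1$ and $\int_G|\gamma|^2=\sum|a_j|^4<\frac14$. Since $G$ is connected, $|\gamma(t)|=\frac12$ for some $t\in G$. Let $g$ be the unimodular multiple of $f(\cdot+t)$ for which $\ip gf=\frac12$. By \eqref{negative} and \eqref{L4}, Lemma~\ref{lem:angle} applies with $\rho=\frac12$, $\beta=0$, $L=\frac34\sqrt2$, and $\eta=\phi(f)$. Combining it with \eqref{special} gives
\[
\tfrac34\le81\,\phi(f)^2+256\sqrt2\,\phi(f).
\]
This forces $\phi(f)>1/500$, while $d(f)\le1$.

(b) Here $C$ denotes absolute constants. Let $Q=|f|^2-|g|^2$. In an orthonormal basis of the span of $f,g$, the function $Q$ is a Hermitian form in the basis functions, with matrix $aa^*-bb^*$. This matrix has at most one positive and at most one negative eigenvalue. Diagonalizing it, we may assume $f\perp g$ without changing $Q$. By symmetry and scaling we may also assume $\norm f_2=1$ and $t=\norm g_2\le1$.

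Put $h=|f|-|g|$ and $\Delta=\norm h_2$, so that $\Delta\ge1-t$. We claim that
\begin{equation}\label{reverse}
\phi(f)+\norm h_4\le C\Delta.
\end{equation}
If $t<\frac12$ this follows from \eqref{L4}. Otherwise let $g_0=g/t$. Then $\Delta^2=(1-t)^2+t\norm{|f|-|g_0|}_2^2$, so \eqref{negative} and Lemma~\ref{lem:flat} give $\phi(f)^2+\phi(g_0)^2\le6\Delta^2$. If $a_k$ is a largest coefficient of $f$, then by (a),
\[
\Norm{|f|-1}_4\le\norm{f-a_k\chi_k}_4+1-|a_k|\le3d(f)\le C\Delta.
\]
The same holds for $g_0$. Since $h=(|f|-1)-t(|g_0|-1)+(1-t)$, this proves \eqref{reverse}.

From \eqref{reverse} and $\Delta^3\le\norm h_1\norm h_4^2$ we get $\Delta\le C\norm h_1$. Pointwise, $|h|\le|hf|+|h|\big|1-|f|\big|$, and both $|hf|$ and $h^2$ are at most $|Q|$. Hence
\[
\norm h_1\le\norm Q_1+\Delta\,\phi(f)\le\norm Q_1+C\Delta^2\le C\norm Q_1.
\]
Finally, $\norm Q_2\le\norm h_4\norm{|f|+|g|}_4\le C\Delta\le C\norm Q_1$.

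(c) Let $f,g\in W$ be orthonormal, and let their largest coefficients occur at $\chi_i$ and $\chi_j$. Then $\dist(\chi_i,W)\le d(f)$ and $\dist(\chi_j,W)\le d(g)$. If $i\ne j$, it follows that $D^2\le d(f)^2+d(g)^2$. If $i=j$, Bessel's inequality gives $d(f)^2+d(g)^2\ge1\ge D^2$. So $D\le500\,\Phi(W)$ by (a), and \eqref{twosided} with $M=0$ gives $C(W)\le500\sqrt6/D\le1225/D$.

For the lower bound, assume $C(W)<\infty$. Let $\chi_i\ne\chi_j$ lie within distance $D'$ of $W$, and apply \eqref{SPR} to their projections onto $W$. This gives $\sqrt2-2D'\le2C(W)D'$. Since $C(W)\ge1$, we obtain $\sqrt2\le4C(W)D'$. Now take the infimum over $D'$. The last assertion follows from Lemma~\ref{lem:reduction}.
\end{proof}

\noindent{\bf Remark.}\ By (a), every Sidon set $S\subset\mathbb Z$ with $n\ge2$ elements satisfies
\[
\Big\|\sum_{k\in S}e^{2\pi ikx}\Big\|_{L^1(\mathbb T)}\le(1-10^{-6})\,n^{1/2}.
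\]
El Abdalaoui and Nadkarni \cite{AN} asked whether such sums, once normalized, can converge to $1$ in modulus. The answer is therefore negative. Sanders \cite[Proposition~5.1]{Sanders} has ruled this out for lifts to $\mathbb Z$ of nearly perfect difference sets in cyclic groups. The inequality is incompatible with the assertion in the preprint \cite{Abd} that Singer sets yield flat polynomials on the circle. Example~\ref{ex:gauss} shows that connectedness is essential.

\medskip
We give two applications of (b). The first concerns functions whose Fourier coefficients have prescribed moduli. For these, \cite[Example~6]{CPT} gives a H\"older estimate in $L^2$ with exponent less than $\frac12$, assuming \eqref{Lq}, and leaves the Lipschitz estimate open.

\begin{corollary}\label{cor:moduli}
Let $\Lambda$ be as in Theorem~\ref{thm:sidon}. If $f,g\in L^2_\Lambda$ and $|\widehat f|=|\widehat g|$, then
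\[
\min_{|z|=1}\norm{f-zg}_2\le2C_0\Norm{|f|-|g|}_2.
\]
\end{corollary}

\begin{proof}
Normalize so that $\norm f_2=\norm g_2=1$, and let $Q=|f|^2-|g|^2$. By \eqref{moment},
\[
\norm Q_2^2=2-2|\ip fg|^2\ge2-2|\ip fg|=\min_{|z|=1}\norm{f-zg}_2^2.
\]
On the other hand, $\norm Q_2\le C_0\norm Q_1\le2C_0\norm{|f|-|g|}_2$.
\end{proof}

In the second application, the sines in \eqref{systems} are replaced by arbitrary functions. Neither \eqref{H1} nor any moment beyond the second is assumed.

\begin{corollary}\label{cor:product}
Let $\Lambda=\{\chi_j\}$ be as in Theorem~\ref{thm:sidon}, and let $\psi_j$ be unit vectors in $L^2(Y,\nu)$, where $\nu$ is $\sigma$-finite. The closed span of the functions $r_j=\chi_j(x)\psi_j(y)$ in $L^2(G\times Y)$ satisfies $L^2$-SPR if and only if there is $c>0$ such that
\[
c\le\int_Y|\psi_i\psi_j|\,d\nu\le1-c\qquad\forall\,i\ne j.
\]
\end{corollary}

\begin{proof}
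Let $m_{ij}$ denote the integral. The quantity $\norm{|f|-|g|}_2^2$ equals $2-2m_{ij}$ for the orthonormal pair $r_i,r_j$. It is at most $2m_{ij}$ for the orthonormal pair $2^{-1/2}(r_i\pm r_j)$. This proves necessity.

For sufficiency, by Lemma~\ref{lem:reduction} and density, we need only bound $\Delta=\norm{|f|-|g|}_2$ from below for orthonormal finite sums $f=\sum a_jr_j$ and $g=\sum b_jr_j$. Let $A=aa^*-bb^*$, and let $\sigma$ be the Hilbert--Schmidt norm of the off-diagonal part of $A$. Applying (b) for each $y$, and then Minkowski's inequality, gives
\[
2C_0\Delta\ge C_0\Norm{|f|^2-|g|^2}_1\ge\int_Y\Big(\sum_{i\ne j}|A_{ij}|^2|\psi_i\psi_j|^2\Big)^{1/2}d\nu\ge c\sigma.
\]
This suffices if $\sigma\ge c/16$. Suppose that $\sigma<c/16$. Since $Aa=a$, we have $\sum_iA_{ii}|a_i|^2\ge1-\sigma$, so $A_{ii}\ge1-\sigma$ for some $i$. Since $Ab=-b$, likewise $A_{jj}\le-1+\sigma$ for some $j$, and necessarily $j\ne i$. Then $|a_i|^2,|b_j|^2\ge1-\sigma$. So $|f|$ and $|g|$ lie within $(2\sigma)^{1/2}$ of $|r_i|$ and $|r_j|$ respectively, and
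\[
\Delta\ge(2c)^{1/2}-2(2\sigma)^{1/2}\ge(c/2)^{1/2}.\qedhere
\]
\end{proof}

\medskip
Our last two examples show that \eqref{U} cannot be weakened to \eqref{H2} in Theorems~\ref{thm:main} and~\ref{thm:flow}. The first also shows that for complex scalars, the threshold $2$ in the definition of $J$ is sharp.

\begin{example}\label{ex:threshold}
For every $\kappa>2$ there is a complex orthonormal system satisfying \eqref{H1}--\eqref{H3}, with $\sup_j\kappa_j\le\kappa$, for which {\rm(iii)} holds and {\rm(i)} fails.
\end{example}

\begin{proof}
Given small $\delta,\tau>0$, let $m=(1-\delta-\tau)/2$, and define $R,S,T>0$ by
\[
\delta R^4=mS^4=\tfrac12,\qquad\delta R^2+mS^2+\tfrac12mT^2=1.
\]
Let $\xi$ be a random vector in $\mathbb C^2$ that takes each of the values $R(1,\pm1)$ with probability $\delta/2$, each of the values $S(1,\pm i)$, $(T,0)$, $(0,T)$ with probability $m/2$, and the value $0$ with probability $\tau$. Set $(r,r')=\omega\xi$, where $\omega$ is uniformly distributed on the unit circle and independent of $\xi$. Then $r,r'$ are orthonormal, and
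\[
\mathbb E|rr'|^2=1,\qquad\mathbb E(r\overline{r'})^2=\mathbb E|r|^2r\overline{r'}=\mathbb E|r'|^2r\overline{r'}=0.
\]
Both fourth moments equal $1+\frac12mT^4$, which tends to $2$ as $\delta,\tau\to0$.

Fix a small $\tau$, and let $(r_{2k-1},r_{2k})$ be independent pairs of this kind with small parameters $\delta_k\to0$, chosen so that $\frac32\le\kappa_j\le\kappa$ for all $j$. Hypothesis \eqref{H1} holds within each pair by the displayed identities, and across pairs by independence and rotation invariance. For $f,g=2^{-1/2}(r_{2k-1}\pm r_{2k})$, the moduli differ only when $\xi=R(1,\pm1)$, and $\norm{|f|-|g|}_2^2=(2\delta_k)^{1/2}\to0$. By Lemma~\ref{lem:reduction}, (i) fails.

To verify (iii), write a unit vector $f\in V$ as $\sum_kF_k$, with $F_k$ in the span of the $k$th pair. That pair vanishes on an event of probability $\tau$ which is independent of $f-F_k$. Hence
\[
\phi(f)^2\ge\tau\Norm{|f-F_k|-1}_2^2\ge\tau\big(1-(1-\norm{F_k}_2^2)^{1/2}\big)^2.
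\]
If $\phi(f)\to0$ along a sequence, then $\max_k\norm{F_k}_2\to0$, and so $\sum_k\norm{F_k}_4^4\to0$ by \eqref{L4}. The $F_k$ are independent and rotation invariant. By Lyapunov's central limit theorem, $f$ then converges in distribution to a standard complex Gaussian. This contradicts $|f|\to1$.
\end{proof}

\begin{example}\label{ex:disjoint}
There is a system satisfying \eqref{H1}--\eqref{H3} and the symmetry hypothesis of Theorem~\ref{thm:flow}, with $\sup_j\norm{r_j}_1<1$, whose span fails $L^2$-SPR.
\end{example}

\begin{proof}
Take $\delta_k\to0$ with $0<\delta_k\le1/100$, and put $c_k^2=2/(1+\delta_k^{1/2})$. Let $(\psi_{2k-1},\psi_{2k})$ be independent pairs, equal to $\delta_k^{-1/4}(1,1)$ with probability $\delta_k$, and otherwise to $(c_k,0)$ or $(0,c_k)$ with equal probabilities. Then $\norm{\psi_j}_2=1$, $\norm{\psi_j}_1\le\frac34$, $2\le\norm{\psi_j}_4^4\le3$, and $\mathbb E\psi_i^2\psi_j^2=1$ for $i\ne j$. Since $\{2^j\}$ is a Sidon set, the functions $r_j=e^{2\pi i2^jx}\psi_j$ satisfy \eqref{H1}--\eqref{H3}, and translation in $x$ provides the symmetry. But $\mathbb E\psi_{2k-1}\psi_{2k}=\delta_k^{1/2}\to0$, so $L^2$-SPR fails by Corollary~\ref{cor:product}.
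\end{proof}

\noindent{\bf Remark.}\ Apart from Corollary~\ref{cor:product}, we have no criterion for systems that violate \eqref{U}. We also do not know whether Theorem~\ref{thm:sidon}(a) has an analogue for sets in which each nonzero difference has a bounded number of representations. The proof depends on the constant in \eqref{negative} being exactly $1$.

\end{document}
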